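\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\Poms}{\mathsf{iiPoms}}
\newcommand{\Pk}{\Poms_{\leq k}}
\newcommand{\evord}{\dashrightarrow}
\newcommand{\id}{\mathsf{id}}

\title{A Direct Proof of the McNaughton-Papert Theorem for Pomset Languages}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Direct Proof of the McNaughton-Papert Theorem for Pomset Languages}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Algebraic language theory}
\keywords{higher-dimensional automata, pomsets, first-order logic, aperiodicity}

\begin{document}
\maketitle

\begin{abstract}
The executions of a higher-dimensional automaton are interval pomsets with interfaces.
Erlich, Ledent and Ziemia\'nski showed that, for languages of such pomsets of bounded dimension, first-order definability coincides with recognizability by an aperiodic category, and with recognizability by a counter-free module.
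Their proof rests on two translations between logic over pomsets and logic over ST-sequences, one of which goes through Kamp's theorem.
We give a short proof that needs neither translation.
In one direction, we play the Ehrenfeucht-Fra\"iss\'e game on the pomsets themselves.
In the other, four one-line formulas define, inside a pomset, a word from which it can be glued back together.
\end{abstract}

\section{Introduction}

By the theorems of Sch\"utzenberger~\cite{Sch65} and of McNaughton and Papert~\cite{MP71}, three properties of a language of finite words coincide:
\begin{enumerate}
\item some finite aperiodic monoid recognizes it,
\item some counter-free automaton accepts it,
\item some sentence of First-Order (FO) logic defines it.
\end{enumerate}
Erlich, Ledent and Ziemia\'nski~\cite{ELZ26} recently extended this equivalence to the kind of language accepted by \emph{Higher-Dimensional Automata} (HDA).
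The purpose of this paper is to give a simpler proof of their theorem.

\subparagraph{Pomsets and their encoding by words.}
An execution of an HDA is a \emph{pomset}: a set of labeled events, each active during an interval of time, in which $x$ precedes $y$ if $x$ ends before $y$ begins~\cite{FJSZ21}.
Some events may already be running when the execution starts, or still be running when it stops.
They form two \emph{interfaces}, along which pomsets are glued.
Because interfaces have to match, monoids become categories, and deterministic automata become \emph{modules} over the category of pomsets.

The proof in~\cite{ELZ26}, the only one we know of, replaces a pomset language by the set of all words of starters and terminators (\emph{ST-sequences}) that encode its members.
It then calls on two translations due to Clement, Erlich and Ledent~\cite{CEL}.
To move a formula from pomsets to words, they follow an event along an ST-sequence with a dedicated automaton, which is shown to be counter-free and turned into a formula.
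To move a formula back, they convert it to linear temporal logic by Kamp's theorem~\cite{Kamp68}, then to a temporal logic designed for pomsets, and then to FO.
On top of this, \cite{ELZ26} applies the word theorem in both directions, and takes a quotient of the recognizing monoid because a pomset has many encodings.

\subparagraph{Contributions.}
We prove the same theorem (\cref{thm:main}), for arbitrary interfaces and without assuming downward-closure.
No ST-sequences or temporal logics appear, and no result of~\cite{ELZ26} or~\cite{CEL} is used.

In \cref{sec:fo-to-cat}, we go from logic to algebra without any encoding by words.
Once the interface events are named by constants, the textbook game argument that FO cannot tell $w^n$ from $w^{n+1}$ (see~\cite{Str94}) applies to pomsets.
Only the game with zero rounds needs a new argument, and there it is enough to notice that an increasing partial map has no cycles other than fixed points.

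In \cref{sec:mod-to-fo}, we go back from algebra to logic.
A module gives the same value to all factorizations of a pomset, so we are free to choose one that is easy to define.
We choose the one with a letter for each set of the form $\{z \mid z<x\}$.
Events can then stand for positions, and a formula over words becomes a formula over pomsets by substitution for its atoms.
The word theorem is used once, from automata to formulas.

The tools are classical.
Composing strategies along a shared interface is standard; see Boja\'nczyk~\cite{Boj21} for graphs with ports, where an aperiodicity theorem for bounded pathwidth is also proved.
The factorization comes from the representation of an interval order by a sequence of antichains~\cite{Fis85,Jan18}.
A canonical word has been defined inside a partial order before: in FO for traces~\cite{EM96}, and in monadic second-order logic for the sparse ST-sequence of a pomset~\cite{ABCFFZ25}.
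Finally, our zero-round lemma takes the place of the counter-freeness of the event-following automaton in~\cite{CEL}.

\section{Preliminaries}

This section recalls the notions in the statement of the theorem, and the two textbook results used in its proof.
HDA themselves will not be needed.

\subparagraph*{Notations.}
A finite alphabet $\Sigma$ and a bound $k$ on the dimension are fixed throughout.
Morphisms are composed from left to right.

\subsection{Pomset languages}

A finite strict partial order is an \emph{interval order} if its elements can be given nonempty closed real intervals so that $x<y$ exactly when the interval of $x$ ends before that of $y$ begins.

\begin{definition}[Pomset]
A \emph{pomset} is a finite set $P$ of events labeled in $\Sigma$, with an interval order $<$ (precedence), an acyclic relation $\evord$ (event order), a set $S_P$ of $<$-minimal events (source interface) and a set $T_P$ of $<$-maximal events (target interface).
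Any two events satisfy exactly one of
\[ x=y, \qquad x<y, \qquad y<x, \qquad x\evord y, \qquad y\evord x. \]
\end{definition}

As in~\cite{CEL,ABCFFZ25}, the event order thus relates concurrent events only.
This convention also underlies the ST-decompositions used in~\cite{ELZ26}.
Pomsets are taken up to isomorphism.
A pomset is \emph{discrete} if $<$ is empty, and its \emph{dimension} is the largest size of a $<$-antichain.
The event order is a linear order on each antichain.
In particular, each interface is a linearly ordered labeled set, called a \emph{conclist}.

\begin{definition}[Gluing]
Suppose that $T_P$ and $S_Q$ are isomorphic conclists, and rename events along the unique isomorphism so that $P\cap Q=T_P=S_Q$.
The pomset $P*Q$ has events $P\cup Q$, source $S_P$ and target $T_Q$.
It has the labels and relations of $P$ and of $Q$, and in addition $x<y$ for all $x\in P\setminus Q$ and $y\in Q\setminus P$.
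\end{definition}

By induction on $n$, a gluing $P_1*\dots*P_n$ has the following description.
\begin{description}
\item[(G)] The factors containing a given event are consecutive.
Two events that share a factor are related as they are in that factor.
If two events share no factor, the one whose factors come first precedes the other.
\end{description}
Pomsets of dimension at most $k$ are the morphisms of a category $\Pk$, with gluing as composition.
Its objects are the finitely many conclists of size at most $k$.
The identity $\id_U$ is the discrete pomset on $U$ with all its events in both interfaces.
A \emph{language} is a set of morphisms $L\subseteq\Pk$.

\subsection{Aperiodic categories and counter-free modules}

The next two definitions are from~\cite{ELZ26}.

\begin{definition}
A finite category $\mathcal D$ \emph{recognizes} $L$ if $L=F^{-1}(K)$ for a functor $F:\Pk\to\mathcal D$ and a set $K$ of morphisms.
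It is \emph{aperiodic} if, for some $n$, all its endomorphisms $d$ satisfy $d^{n+1}=d^n$.
\end{definition}

\begin{definition}
A \emph{module} is a disjoint union $M$ of sets $M(U,V)$, indexed by pairs of objects of $\Pk$, with an action $M(U,V)\times\Pk(V,W)\to M(U,W)$ such that $m\cdot\id_V=m$ and $(m\cdot P)\cdot Q=m\cdot(P*Q)$.
It \emph{recognizes} $L$ if $L=h^{-1}(J)$ for some $J\subseteq M$ and some map $h$ that sends each $\Pk(U,V)$ to $M(U,V)$ and satisfies $h(P*Q)=h(P)\cdot Q$.
It is \emph{counter-free} if, for some $n$, we have $m\cdot P^{n+1}=m\cdot P^n$ whenever $m\in M(U,V)$ and $P\in\Pk(V,V)$.
\end{definition}

\subsection{First-Order logic}

Over pomsets, variables range over events, and the atomic formulas are $a(x)$ for $a\in\Sigma$, $\mathsf S(x)$ and $\mathsf T(x)$ for the interfaces, $x<y$ and $x\evord y$.
We also use $x=y$, which says that neither relation holds in either direction.
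A sentence \emph{defines} the set of its models in $\Pk$.
Over words on an alphabet $\Gamma$, variables range over positions, and the atomic formulas are $x\leq y$ and $c(x)$ for $c\in\Gamma$.
In both cases the empty structure is allowed.

The \emph{$r$-round Ehrenfeucht-Fra\"iss\'e game} is played on two structures over the same finite vocabulary of relations and constants.
In each round, Spoiler picks an element of one structure and Duplicator answers in the other; a player who cannot move loses.
Duplicator wins if matching the chosen elements, and matching the constants, gives a partial isomorphism.
We write $\equiv_r$ for the existence of a winning strategy for her.

\begin{theorem}[{see~\cite[Chapter~3]{Lib04}}]
\label{thm:ef}
The relation $\equiv_r$ is an equivalence with finitely many classes.
Equivalent structures satisfy the same sentences of quantifier rank at most $r$.
\end{theorem}

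\begin{theorem}[\cite{Sch65,MP71}]
\label{thm:words}
Let $\Gamma$ be a finite alphabet and let $\Gamma^*$ act on the right on a finite set $Z$.
Suppose that the action is counter-free: for some $n$, we have $q\cdot w^{n+1}=q\cdot w^n$ for all $q\in Z$ and $w\in\Gamma^*$.
Then $\{w \mid p\cdot w=q\}$ is FO-definable for all $p,q\in Z$.
\end{theorem}

A known short proof of \cref{thm:words} is recalled in \cref{app:words}.

\section{Aperiodic categories and First-Order logic}

\begin{theorem}[\cite{ELZ26}]
\label{thm:main}
For every language $L\subseteq\Pk$, the following are equivalent:
\begin{enumerate}
\item a finite aperiodic category recognizes $L$,
\item a finite counter-free module recognizes $L$,
\item an FO sentence defines $L$.
\end{enumerate}
\end{theorem}

We prove $(3)\Rightarrow(1)\Rightarrow(2)$ in \cref{sec:fo-to-cat}, and $(2)\Rightarrow(3)$ in \cref{sec:mod-to-fo}.

\subsection{From logic to aperiodicity}
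\label{sec:fo-to-cat}

In games, we view $P\in\Pk(U,V)$ as a structure with constants $s_1,\dots,s_{|U|}$ and $t_1,\dots,t_{|V|}$, which list $S_P$ and $T_P$ in event order.
So $\equiv_r$ only compares pomsets with the same source and the same target.
We write $(P,\bar x)$ when a possibly empty tuple $\bar x$ of events is named by further constants.

\begin{lemma}
\label{lem:congruence}
If $(P,\bar x)\equiv_r(P',\bar x')$ and $(Q,\bar y)\equiv_r(Q',\bar y')$, and $P*Q$ is defined, then $(P*Q,\bar x\bar y)\equiv_r(P'*Q',\bar x'\bar y')$.
\end{lemma}
\begin{proof}
Duplicator answers moves in $P$ or $P'$ with her first strategy, and all other moves with her second.
This produces a partial isomorphism from $P$ to $P'$ and one from $Q$ to $Q'$.
Because of the constants, both extend the isomorphism between the interfaces $P\cap Q$ and $P'\cap Q'$.
Their union is therefore a partial injection, which matches all constants and sends events of $P\setminus Q$ into $P'\setminus Q'$ and events of $Q\setminus P$ into $Q'\setminus P'$.
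By (G), it is a partial isomorphism.
\end{proof}

\begin{lemma}
\label{lem:zero}
For every $P\in\Pk(U,U)$, we have $P^{2k}\equiv_0P^{2k+1}$.
\end{lemma}
\begin{proof}
Define a partial map $f$ on $\{1,\dots,|U|\}$ by $f(i)=j$ if $s_i=t_j$ in $P$.
It is strictly increasing, since both interfaces are listed in event order.
In $P^n$, the event $s_i$ is the $i$-th source event of the first factor, the $f(i)$-th of the second, the $f^2(i)$-th of the third, and so on for as long as these values are defined.

If $f(i)=i$, then $s_i=t_i$ in every $P^n$.
Otherwise the sequence $i,f(i),f^2(i),\dots$ is strictly monotone, so it has at most $k$ terms, and $s_i$ occurs only within the first $k$ factors.
The same argument for $f^{-1}$ shows that if $j$ is not a fixed point, then $t_j$ occurs only within the last $k$ factors.

Now let $n\geq 2k$.
The labels and relations within each interface of $P^n$ are given by $U$.
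This also settles how $s_i$ and $t_j$ are related when $i$ or $j$ is a fixed point, because they then lie in a common interface.
In the remaining case, $s_i<t_j$ by (G).
None of this depends on $n$.
\end{proof}

\begin{example}
Let $P$ have three $a$-labeled events $x_1\evord x_2\evord x_3$ with $x_1<x_3$, source $\{x_1,x_2\}$ and target $\{x_2,x_3\}$.
Then $f(2)=1$ and $f(1)$ is undefined.
The events $s_2$ and $t_1$ are equal in $P$, distinct and concurrent in $P^2$, and satisfy $s_2<t_1$ in all higher powers.
\end{example}

\begin{lemma}
\label{lem:step}
Let $P\in\Pk(U,U)$.
If $P^n\equiv_rP^{n+1}$, then $P^{2n+1}\equiv_{r+1}P^{2n+2}$.
\end{lemma}
\begin{proof}
Spoiler's first move $x$ lies in the first $n+1$ factors or in the last $n+1$ factors of the pomset he chose.
In the first case, write the two pomsets as $P^{n+1}*P^n$ and $P^{n+1}*P^{n+1}$.
Duplicator answers with the same event $x$ of the left factor $P^{n+1}$.
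She wins the remaining $r$ rounds by \cref{lem:congruence}, applied to $(P^{n+1},x)\equiv_r(P^{n+1},x)$ and $P^n\equiv_rP^{n+1}$.
The second case is symmetric.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)\Rightarrow(2)$]
Let $L$ be defined by a sentence of quantifier rank $r$.
By \cref{lem:congruence}, the quotient $\Pk/{\equiv_r}$ is a category.
By \cref{thm:ef}, it is finite, and it recognizes $L$ through the quotient functor.
By \cref{lem:zero,lem:step}, it is aperiodic, with exponent $n=2^r(2k+1)-1$.

Next, let $L=F^{-1}(K)$ for a functor $F$ into any finite aperiodic category $\mathcal D$.
Take for the sets $M(U,V)$ disjoint copies of $\mathcal D(FU,FV)$, and put $m\cdot P=m\,F(P)$.
This finite module is counter-free because $F$ preserves endomorphisms.
It recognizes $L$ with $h(P)=F(P)$, where $J$ consists of the copies of the members of $K$.
\end{proof}

\subsection{From counter-freeness to logic}
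\label{sec:mod-to-fo}

Let $\Gamma$ be the finite set of discrete pomsets with at most $k$ events.
We attach a word over $\Gamma$ to every nonempty $P\in\Pk$.

The \emph{past} of an event $x$ is the set $\{z \mid z<x\}$.
Pasts are linearly ordered by inclusion, since in an interval representation they grow with the left endpoint.
Let $\emptyset=B_1\subsetneq\dots\subsetneq B_\ell$ be the distinct pasts in $P$.
For an event $y$, let $b(y)$ be the index of its past, and let $e(y)$ be the largest $i$ such that $y\notin B_i$.
The map $b:P\to\{1,\dots,\ell\}$ is onto, and $b(y)\leq e(y)$ because $y$ is not in its own past.
Moreover,
\begin{equation}
\label{eq:interval}
y<z \iff y\in B_{b(z)} \iff e(y)<b(z).
\end{equation}
Hence each set $A_i=\{y \mid b(y)\leq i\leq e(y)\}$ is an antichain.
Let $D_i\in\Gamma$ be the pomset on $A_i$ with the labels and event order of $P$, and with interfaces
\[
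S_{D_i}=\{y\in A_i \mid y\in S_P \text{ or } b(y)<i\},
\qquad
T_{D_i}=\{y\in A_i \mid y\in T_P \text{ or } e(y)>i\}.
\]
We set $w(P)=D_1\cdots D_\ell\in\Gamma^*$.

\begin{lemma}
\label{lem:factor}
$P=D_1*\dots*D_\ell$.
\end{lemma}
\begin{proof}
Events of $S_P$ are minimal, so they have $b(y)=1$.
Events of $T_P$ are maximal, so they have $e(y)=\ell$.
Therefore $S_{D_1}=S_P$, $T_{D_\ell}=T_P$, and $T_{D_i}=A_i\cap A_{i+1}=S_{D_{i+1}}$ for $i<\ell$.
The gluing is thus defined and has the events, labels and interfaces of $P$, the event $y$ lying in the factors $b(y),\dots,e(y)$.
By (G), two events that share a factor are related as in $P$.
By (G) and \eqref{eq:interval}, so are two events that share none.
\end{proof}

\begin{lemma}
\label{lem:interpret}
For every FO sentence $\psi$ over words on $\Gamma$, there is an FO sentence $\widehat\psi$ over pomsets such that $P\models\widehat\psi \iff w(P)\models\psi$ for all nonempty $P\in\Pk$.
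\end{lemma}
\begin{proof}
We let an event $x$ stand for the position $i=b(x)$ of $w(P)$.
By \eqref{eq:interval} and the surjectivity of $b$, the following formulas have the meanings shown on the right:
\begin{align*}
x\preceq y &\;:=\; \forall z.\,(z<x\rightarrow z<y) && b(x)\leq b(y),\\
\mathsf{act}(x,y) &\;:=\; y\preceq x\wedge\neg(y<x) && y\in A_i,\\
\mathsf{in}(x,y) &\;:=\; \mathsf S(y)\vee\neg(x\preceq y) && y\in S_P\text{ or }b(y)<i,\\
\mathsf{out}(x,y) &\;:=\; \mathsf T(y)\vee\exists z.\,\bigl(\neg(z\preceq x)\wedge\neg(y<z)\bigr) && y\in T_P\text{ or }e(y)>i.
\end{align*}
For a letter $D\in\Gamma$ with events $d_1\evord\dots\evord d_m$, let $\chi_D(x)$ say that there exist $y_1\evord\dots\evord y_m$ such that:
\begin{itemize}
\item the events $y$ satisfying $\mathsf{act}(x,y)$ are exactly $y_1,\dots,y_m$;
\item each $y_j$ has the label of $d_j$, satisfies $\mathsf{in}(x,y_j)$ iff $d_j\in S_D$, and satisfies $\mathsf{out}(x,y_j)$ iff $d_j\in T_D$.
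\end{itemize}
Then $\chi_D(x)$ holds exactly when $D_{b(x)}=D$.

For any formula $\psi$, obtain $\widehat\psi$ by replacing each atom $x\leq y$ with $x\preceq y$, and each atom $D(x)$ with $\chi_D(x)$.
By induction on $\psi$,
\[ P\models\widehat\psi(x_1,\dots,x_p) \iff w(P)\models\psi(b(x_1),\dots,b(x_p)). \]
The atomic cases were just checked, the Boolean cases are immediate, and the quantifier case holds because $b$ is onto.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Let $L=h^{-1}(J)$ be recognized by a finite module $M$ that is counter-free with exponent $n$.
Let the letters of $\Gamma$ act on $Z=M\cup\{\bot\}$ as in the module, with result $\bot$ whenever the module action is undefined.
This action of $\Gamma^*$ is counter-free, with exponent $\max(n,2)$.
Indeed, take $q\in Z$ and a nonempty word $w$.
If $q\cdot w^2=\bot$, then $q\cdot w^j=\bot$ for all $j\geq2$.
Otherwise $q$ lies in some $M(U,V)$ and the letters of $w$ glue to a pomset $R\in\Pk(V,V)$, so that $q\cdot w^j=q\cdot R^j$ for all $j$.

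By \cref{thm:words}, some sentence $\psi$ defines the set of words $w$ such that $h(\id_U)\cdot w\in J$ for at least one of the finitely many objects $U$.
Let $P\in\Pk$ be nonempty.
By \cref{lem:factor}, $h(\id_U)\cdot w(P)$ equals $h(P)$ if $U$ is the source of $P$, and $\bot$ otherwise.
With \cref{lem:interpret}, this gives
\[ P\in L \iff h(P)\in J \iff w(P)\models\psi \iff P\models\widehat\psi. \]
It remains to account for the empty pomset, which is the only model of $\eta:=\neg\exists x.\,x=x$.
The language $L$ is defined by $\widehat\psi\vee\eta$ if it contains the empty pomset, and by $\widehat\psi\wedge\neg\eta$ if not.
\end{proof}

\begin{remark}
For $L\subseteq\Pk$, conditions (1) and (3) keep their meaning if functors and sentences range over the category $\Poms$ of all pomsets.
For sentences, note that FO can forbid antichains of size $k+1$.
A functor on $\Poms$ can be restricted to $\Pk$.
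Conversely, to extend $F:\Pk\to\mathcal D$, add to $\mathcal D$ one object as the image of all larger conclists, and add an absorbing zero to every hom-set; the identity of the new object is its zero.
Send all pomsets of dimension greater than $k$ to zeros.
This is a functor because $\dim(P*Q)=\max(\dim P,\dim Q)$, and the enlarged category is still finite and aperiodic.
\end{remark}

\section{Conclusion and future work}

The passage from words to pomsets in \cref{thm:main} comes down to two order-theoretic facts.
Interfaces are linearly ordered, so iterating a pomset cannot permute its running events.
Pasts are linearly ordered, so a pomset contains a definable time line.

The proof also gives an explicit exponent.
If $L$ is defined by a sentence of rank $r$, then $\equiv_r$ is a congruence that saturates $L$, and so it refines the syntactic congruence of $L$ on $\Pk$.
The syntactic category of $L$ is therefore finite, and its endomorphisms satisfy $d^{n+1}=d^n$ for $n=2^r(2k+1)-1$.

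We have not revisited the results of~\cite{ELZ26} that relate recognizability to acceptance by HDA, on which \cref{thm:main} does not depend.
In particular, we do not address the conjecture made there that every downward-closed aperiodic language is accepted by a counter-free HDA.

\appendix

\section{The word case}
\label{app:words}

\Cref{thm:words} is classical, and~\cite{ELZ26} quotes it too.
For completeness, here is Wilke's induction~\cite{Wil99}, phrased for FO.

\begin{proof}[Proof of \cref{thm:words}]
We use induction on $(|Z|,|\Gamma|)$, ordered lexicographically.
A letter that permutes $Z$ acts as the identity, by counter-freeness.
If all letters do, the language is $\Gamma^*$ or $\emptyset$.
Otherwise, choose a letter $c$ with $Z'=Z\cdot c\subsetneq Z$, and let $\Gamma'=\Gamma\setminus\{c\}$.

By induction for $(Z,\Gamma')$, for each map $g:Z\to Z$ the words over $\Gamma'$ that act as $g$ form an FO-definable set.
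This handles words without $c$.
By relativizing quantifiers, it also lets us express the action of the factor before the first $c$, between two consecutive $c$'s, or after the last $c$.

Let $\Delta$ be the finite set of maps $Z'\to Z'$ induced by the words $uc$ with $u\in\Gamma'^*$.
The action of $\Delta^*$ on $Z'$ is counter-free, because each word over $\Delta$ acts as some word over $\Gamma$.
Write a word containing $c$ as $w=u_0c\,u_1c\cdots u_mc\,u_{m+1}$, with $m\geq0$ and $u_i\in\Gamma'^*$.
Let $v\in\Delta^m$ list the maps induced by $u_1c,\dots,u_mc$.
Then $p\cdot w=q$ if and only if, for some $p',q'\in Z'$,
\[ p\cdot u_0c=p', \qquad p'\cdot v=q', \qquad q'\cdot u_{m+1}=q. \]
The first and last conditions are definable by the previous paragraph.
For the middle one, take the sentence about $v$ given by induction for $(Z',\Delta)$.
Restrict its quantifiers to the occurrences of $c$ other than the first.
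Then replace each atom $\delta(x)$, for $\delta\in\Delta$, by a formula saying that the block $u_ic$ ending at $x$ induces $\delta$; the previous paragraph provides such a formula.
\end{proof}

\end{document}
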